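\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{thrm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\let\phi=\varphi
\def\eps{\varepsilon}
\def\RE{\mathbb{R}}
\def\CX{\mathbb{C}}
\def\HQ{\mathbb{H}}
\def\p{\partial}
\def\oS{\overline{S}}
\def\PP{\mathcal{P}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Concavity of the Hitchin functional in cohomogeneity two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Hitchin's volume functional on closed $G_2$-structures with
a cohomogeneity two action of $SU(2)\times SU(2)$ becomes concave after
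a non-linear change of variables. It follows that, under a
transversality condition on the boundary value, an invariant
torsion-free $G_2$-structure on the 7-ball, on the disc bundle of
$\Lambda^2_-S^4$ or on $S^3\times D^4$ is the unique global maximum
among invariant closed $G_2$-structures with the same boundary data.
This gives global uniqueness of invariant solutions to Donaldson's
boundary value problem. The results apply to flat space and to two of
the Bryant--Salamon manifolds.
\end{abstract}

\maketitle

This paper concerns the question of whether a torsion-free
$G_2$-structure is a {\em global} maximum of the volume. A
$G_2$-structure on a 7-manifold is given by a positive 3-form~$\phi$,
which determines a Riemannian metric and hence a total volume
$\Vol(\phi)$. Hitchin~\cite{hitchin} found that the critical points of
$\Vol$ on the closed positive forms in a fixed cohomology class are the
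torsion-free structures. On a closed manifold the Hessian at such a
point is negative in the directions transverse to the diffeomorphisms.
The global behaviour of the functional was taken up by
Bryant~\cite{bryant}, \S6. Donaldson~\cite{D-elliptic,D-remarks}
extended the variational problem to manifolds with boundary and showed
that it leads to an elliptic boundary value problem. Ellipticity is
local information, and does not tell us whether two solutions far apart
can have the same boundary data.

Global results are available in some reductions by abelian groups. The
$T^4$-invariant structures with coassociative orbits lead to maximal
spacelike submanifolds of $\RE^{3,3}$
\cite{baraglia,D-adiabatic,D-743}, and the $T^3$-invariant structures
defined by hypersymplectic triples satisfy a cohomological bound on the
volume~\cite{fine-yao}. In the other direction, Mayther~\cite{mayther}
gave cohomology classes on closed manifolds in which the volume is
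unbounded.

We treat the actions of $SU(2)\times SU(2)$ with principal orbit
$S^2\times S^3$. These include the action of the maximal subgroup
$SO(4)\subset G_2$ on~$\RE^7$ and isometric actions on two of the
complete manifolds of holonomy~$G_2$ found by Bryant and
Salamon~\cite{BS}. Our main result, Theorem~\ref{main}, gives both the
global maximum property and global uniqueness in this class, with no
assumption that the competitor is close to the torsion-free structure.
The symmetry is essential to the proof. We do not settle the question
for competitors without symmetry, even on the flat ball.

The functional cannot be strictly concave as it stands, because it is
invariant under diffeomorphisms. The point is that each invariant closed
$G_2$-structure defines its own coordinates on the 2-dimensional orbit
space, and their range depends only on the boundary value. In these
coordinates the structure is described by two functions, and the volume
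is a concave functional of one of them and the {\em cube} of the other.
The coordinates degenerate along the singular orbits, and the comparison
of two structures produces a boundary term there which does not vanish.
We show that it has a sign, determined by the way in which an
associative and a coassociative submanifold cross at a fixed point.

After some linear algebra in~\S\ref{synopsis}, we state the theorem
in~\S\ref{manifolds}. The normal form of an invariant structure is
obtained in~\S\ref{normal} and its behaviour at the singular orbits
in~\S\ref{singular}. Concavity is established in~\S\ref{concave} and the
proof is completed in~\S\ref{proof}. The examples are
in~\S\ref{examples}.

\section{Closed $G_2$-structures and their volume}
\label{synopsis}

We begin by fixing conventions. General references are
\cite{bryant}, \cite{HL} and~\cite{hitchin}.

We write $y_{ij}$ for $y_i\wedge y_j$, and $(i,j,k)$ is a cyclic
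permutation of $(1,2,3)$. A triple of 2-forms on a 4-dimensional vector
space is {\em standard} if it is $\sigma_i=y_{0i}+y_{jk}$ in some
coframe. A 3-form on a 7-dimensional vector space is {\em positive} if
in some coframe $x_1,x_2,x_3,y_0,\dots,y_3$ it is
\begin{equation}\label{model}
\phi=-x_{123}+\sum x_i\wedge\sigma_i .
\end{equation}
This coframe is orthonormal for the metric defined by~$\phi$, and
$*\phi=\pm(y_{0123}-\sum x_{jk}\wedge\sigma_i)$. We use the following
standard properties of a positive form.
\begin{itemize}
\item[(a)] Its restriction to a 6-plane is the real part of a complex
volume form, and so is not a sum of two real decomposable forms. Its
restriction to a 5-plane is neither zero nor decomposable.
\item[(b)] If $\phi$ vanishes on a 4-plane $H$, that is, $H$ is
coassociative, then $*\phi$ restricts to a volume form on~$H$. The forms
$(X\lrcorner\phi)|_H$ make up a 3-dimensional space on which the wedge
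product is definite.
\item[(c)] If a 3-plane is closed under the cross product, that is, it
is associative, then $\phi$ restricts to a volume form on it.
\end{itemize}

The next lemma is a case of the algebra used for coassociative
fibrations in~\cite{baraglia,D-adiabatic}.

\begin{lemma}\label{algebra}
Let $P$ and $H$ be vector spaces of dimensions $3$ and~$4$. Let
$\omega_1,\omega_2,\omega_3$ be a standard triple on~$H$, with
$\omega_i^2=2v$, and let $\omega_0$ satisfy $\omega_0^2=-2v$ and
$\omega_0\wedge\omega_i=0$. Given $\alpha_0,\dots,\alpha_3\in P^*$ and
$\lambda\in\Lambda^3P^*$, put
$$
\phi=\lambda+\sum_{n=0}^3\alpha_n\wedge\omega_n,\qquad
\gamma=\alpha_1^2+\alpha_2^2+\alpha_3^2-\alpha_0^2 .
$$
Then $\phi$ is positive if and only if $\gamma$ is positive definite
and $\lambda=-\mu\vol_\gamma$ with $\mu>0$, where $P$ is oriented by
$\alpha_{123}$. In that case the volume density of $\phi$ is
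$\mu^{1/3}|\vol_\gamma\wedge\, v|$ and
\begin{equation}\label{star}
*\phi=\pm\Bigl(\mu^{-2/3}v-
\mu^{1/3}\sum_{n=0}^3(*_\gamma\alpha_n)\wedge\omega_n\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $X\in P$ the square of $(X\lrcorner\phi)|_H$ is $2\gamma(X,X)v$. If
$\phi$ is positive then $\gamma$ is definite by~(b). Having at most one
negative direction, it is positive definite.

Suppose now that $\gamma$ is positive definite and take an oriented
orthonormal coframe~$f_i$. Then
$\sum\alpha_n\wedge\omega_n=\sum f_i\wedge\sigma_i$ with
$\sigma_i\wedge\sigma_j=2\delta_{ij}v$. Such a triple is either standard
or the negative of a standard triple, and deforming $\alpha_0$ linearly
to zero shows that it is standard. Write $\lambda=-\mu f_{123}$. The
quadratic form $X\mapsto(X\lrcorner\phi)^2\wedge\phi$ is proportional to
$\mu$ on~$P$ and is independent of $\mu$ on~$H$, so it can be definite
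only for $\mu>0$. For $\mu>0$ the forms $\mu^{1/3}f_i$ and
$\mu^{-1/3}\sigma_i$ put $\phi$ into the shape~\eqref{model}, and both
formulae follow.
\end{proof}

A $G_2$-structure $\phi$ on a compact 7-manifold~$M$ is {\em closed} if
$d\phi=0$, and {\em torsion-free} if also $d{*\phi}=0$. All forms are
assumed smooth up to the boundary. The first variation of the volume is
$\frac13\int\dot\phi\wedge*\phi$. Thus a torsion-free structure is
critical for all variations $d\beta$ with $\beta$ compactly supported in
the interior. Following~\cite{D-elliptic}, we say that closed
$G_2$-structures $\phi$ and $\phi'$ have the {\em same boundary data} if
$\phi'=\phi+d\beta$ for a 2-form $\beta$ whose pull-back to $\p M$ is
zero. In particular, they then pull back to the same 3-form $\rho$
on~$\p M$.

\section{Manifolds of cohomogeneity two}
\label{manifolds}

Let $G=Sp(1)\times Sp(1)$. Denote by $V_+$ the representation
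$\im\HQ\oplus\HQ$ with
\begin{equation}\label{action}
(g_1,g_2)\cdot(x,y)=(g_2x\bar g_2,\;g_1y\bar g_2),
\end{equation}
and by $V_-$ the one obtained by interchanging $g_1$ and~$g_2$. The
orbit space of $V_\pm$ is the quadrant with coordinates $s=|x|$ and
$t=|y|$. Over the side $t=0$ the orbits are 2-spheres, and we say that
this side has {\em type~A}. Over the side $s=0$ they are 3-spheres, and
this side has {\em type~C}. The remaining orbits are copies of
$Q=G/K\cong S^2\times S^3$, where $K=\{(e^{i\tau},e^{i\tau})\}$.

Throughout, $M$ is one of the following $G$-manifolds:
\begin{itemize}
\item[$M_1$,] the closed unit ball in $V_+$;
\item[$M_2$,] the unit disc bundle of $\Lambda^2_-S^4$, with $G$ acting
through $SO(4)\subset SO(5)$;
\item[$M_3$,] the subset $S^3\times D^4$ of $\HQ\oplus\HQ$, with the
action~\eqref{action}.
\end{itemize}
By stereographic projection, each of $M_2$ and $M_3$ is covered by two
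equivariant charts with values in~$V_\pm$. The orbit space $\oS=M/G$ is
a polygon, to which we give the smooth structure defined by the
coordinates $(s,t)$. It has one {\em outer} side $\p M/G$. Its other,
{\em singular} sides have the types (C,A), (A,C,A) and (C,A,C) in the
three cases. Observe that
\begin{equation}\label{adjacent}
\text{every side of type A is adjacent to every side of type C.}
\end{equation}
Let $S\subset\oS$ be the complement of the singular sides and let
$M^\circ\subset M$ be its preimage. As $S$ is contractible, we may
identify $M^\circ$ equivariantly with $S\times Q$.

The invariant forms on $Q$ are well known, see~\cite{conti-salamon}
and~\cite{FH}; our normalization is slightly different. Write
$g_1^{-1}dg_1=a_1i+a_2j+a_3k$ and $g_2^{-1}dg_2=b_1i+b_2j+b_3k$, so that
$da_i=-2a_{jk}$ and $db_i=-2b_{jk}$. The invariant 1-forms are the
multiples of $\eta=a_1-b_1$. The invariant 2-forms are spanned by
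$$
\omega_0=a_{23}+b_{23},\qquad \omega_1=a_{23}-b_{23},\qquad
\omega_2+i\omega_3=(a_2+ia_3)\wedge(b_2-ib_3).
$$
On $H=\ker\eta\subset TQ$ these satisfy the hypotheses of
Lemma~\ref{algebra}, with coframe $a_2,a_3,b_2,-b_3$ and
$v=-a_{23}\wedge b_{23}$. Further,
\begin{equation}\label{structure}
d\eta=-2\omega_1,\qquad d\omega_0=0,\qquad
d\omega_2=2\eta\wedge\omega_3,\qquad d\omega_3=-2\eta\wedge\omega_2 .
\end{equation}

Two identifications of $M^\circ$ with $S\times Q$ differ by a map from
$S$ to $N(K)/K$, a group with two components. Right multiplication by
$(e^{i\tau},1)$, for a function $\tau$ on~$S$, will be called a
{\em gauge transformation}. It fixes $\omega_0$ and $\omega_1$, adds
$d\tau$ to~$\eta$ and multiplies $\omega_2+i\omega_3$ by $e^{-2i\tau}$.
The other component contains $(j,j)$, which changes the signs of
$\eta,\omega_0,\omega_1,\omega_3$. In particular, $\omega_1$ is well
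defined on $M^\circ$ up to sign.

\begin{defi}
An invariant 3-form $\rho$ on $\p M$ is {\em transverse} if
$\rho\wedge\omega_1$ has no zeros on $\p M\cap M^\circ$.
\end{defi}

\begin{thrm}\label{main}
Let $M$ be one of $M_1,M_2,M_3$ and let $\phi$ be a $G$-invariant
torsion-free $G_2$-structure on~$M$ whose pull-back to $\p M$ is
transverse. If $\phi'$ is any $G$-invariant closed $G_2$-structure
on~$M$ with the same boundary data, then
$$
\Vol(\phi')\le\Vol(\phi).
$$
Equality holds only if $\phi'=\Phi^*\phi$ for an equivariant
diffeomorphism $\Phi$ of~$M$ which is the identity on~$\p M$.
\end{thrm}

If $\phi'$ is torsion-free as well, we can apply the theorem in both
directions.

\begin{cor}\label{unique}
Up to equivariant diffeomorphisms fixing the boundary, there is at most
one invariant torsion-free $G_2$-structure on $M$ with given transverse
boundary data.
\end{cor}

The proof of Theorem~\ref{main} occupies the next four sections.

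\section{The normal form}
\label{normal}

\begin{prop}\label{nform}
Let $\phi$ be an invariant closed $G_2$-structure on~$M$. After a gauge
transformation, there are functions $\zeta>0$ and $e$ and a 1-form
$\theta$ on~$S$ such that
\begin{equation}\label{phi}
\begin{split}
\phi&=d\bigl(\zeta\omega_2+e\,\omega_0+\tfrac12\theta\wedge\eta\bigr)\\
&=\theta\wedge\omega_1+d\zeta\wedge\omega_2+2\zeta\,\eta\wedge\omega_3
+de\wedge\omega_0+\tfrac12d\theta\wedge\eta
\end{split}
\end{equation}
on $M^\circ$. A form~\eqref{phi} is positive if and only if $d\zeta$ and
$\theta$ are pointwise independent and the functions $a,p,q$ defined by
$$
d\theta=a\,d\zeta\wedge\theta,\qquad de=p\,d\zeta+q\,\theta
$$
satisfy
\begin{equation}\label{positive}
a>0,\qquad W:=1-p^2-q^2>0 .
\end{equation}
Its volume density is then
$(2a\zeta^2W)^{1/3}|d\zeta\wedge\theta\wedge\eta\wedge v|$.
\end{prop}

\begin{proof}
The group $H_3(Q,\RE)\cong\RE$ is generated by an orbit of the first
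factor of~$G$, since the closed form $\eta\wedge\omega_0$ has non-zero
integral over it. This orbit is null-homologous in~$M$ because $G$ has a
fixed point. Hence $\phi$ is exact on $S\times Q$, and by averaging it
has an invariant primitive
$$
e\,\omega_0+z_1\omega_1+z_2\omega_2+z_3\omega_3
+\tfrac12\theta\wedge\eta+\chi ,
$$
with $\chi$ a 2-form on~$S$. We may drop $\chi$, which is closed. We may
also take $z_1=0$, as $z_1\omega_1$ differs from $\frac12dz_1\wedge\eta$
by an exact form. The restriction of $\phi$ to an orbit is
\begin{equation}\label{orbit}
2\eta\wedge(z_2\omega_3-z_3\omega_2),
\end{equation}
so $z=z_2+iz_3$ has no zeros, by~(a). A gauge transformation makes $z$
equal to $\zeta=|z|$, and we obtain~\eqref{phi}.

Now apply Lemma~\ref{algebra} with
$(\alpha_0,\alpha_1,\alpha_2,\alpha_3)=(de,\theta,d\zeta,2\zeta\eta)$
and $\lambda=\frac12d\theta\wedge\eta$. The form $\gamma$ is positive
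definite exactly when $d\zeta\wedge\theta\ne0$ and $W>0$. Then
$\vol_\gamma=2\zeta\sqrt W\,\theta\wedge d\zeta\wedge\eta$, and so
\begin{equation}\label{mu}
\mu=\frac{a}{4\zeta\sqrt W}.
\end{equation}
The remaining assertions follow.
\end{proof}

The data $\zeta$, $\theta$ and $de$ are unchanged by gauge
transformations, and their pull-backs to the outer side are determined
by~$\rho$. Since $\phi\wedge\omega_1$ pulls back to $2\theta\wedge v$
on the boundary, transversality says that $\theta$ restricts to a
nowhere zero form on the interior of the outer side.

We orient the level curves of $\zeta$ by the condition $\theta>0$. An
important role will be played by the 1-form
\begin{equation}\label{kappa}
\kappa=a^{1/3}\zeta^{2/3}W^{-2/3}\,(p\,\theta-q\,d\zeta),
\end{equation}
whose sign along a level curve is the sign of~$p$. We have
$*_\gamma de=\pm2\zeta W^{-1/2}(p\,\theta-q\,d\zeta)\wedge\eta$. It
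follows from \eqref{star} and~\eqref{mu} that, up to a non-zero
constant factor, {\em $\kappa$ is the coefficient of
$\eta\wedge\omega_0$ in~$*\phi$}. Likewise $\pm\mu^{-2/3}$ is the
coefficient of $v$. Both coefficients are unchanged by gauge
transformations.

\begin{example}[Flat space]\label{flat}
Parametrize $V_+$ by $(s,t,g)\mapsto g\cdot(si,t)$. The Euclidean
coframe, moved by the action of~$g$, becomes
\begin{equation}\label{coframe}
X_1=ds,\quad X_2=2sb_3,\quad X_3=-2sb_2,\qquad
Y_0=dt,\quad Y_i=t(a_i-b_i).
\end{equation}
The flat invariant $G_2$-structure is
$\phi_0=-X_{123}+\sum X_i\wedge(Y_{jk}-Y_{0i})$. Using
$Y_{23}=t^2(\omega_0+\omega_3)$ and $2b_{23}=\omega_0-\omega_1$, we find
$$
\phi_0=d\bigl(st^2\omega_3+(st^2-\tfrac23s^3)\,\omega_0
+(s^2ds-st\,dt)\wedge\eta\bigr).
$$
Thus
\begin{equation}\label{flatdata}
\zeta=st^2,\qquad \theta=2s^2ds-2st\,dt,\qquad e=st^2-\tfrac23s^3,
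\qquad p=\frac{t^2}{t^2+2s^2}.
\end{equation}
Note that $p>0$, whereas $e$ is zero on the side of type~C and negative
on the side of type~A.
\end{example}

\section{The singular orbits}
\label{singular}

The structure $\phi$ in this section need not be torsion-free.

\begin{prop}\label{edges}
Let $\phi$ be an invariant closed $G_2$-structure on~$M$.

(i) In each chart, $\zeta=st^2F$ with $F$ smooth and positive up to the
singular sides.

(ii) The form $\theta$ and the function $e$ extend smoothly to~$\oS$.
On a side of type~C the function $e$ is constant. On a side of type~A it
is strictly monotone, and the difference of its values at the two ends
is a fixed multiple of the integral of $\phi$ over the 3-manifold lying
above that side.

(iii) The function $\mu^{-2/3}$ tends to zero at the singular sides. The
form $\kappa$ extends smoothly to~$\oS$ and vanishes at every point of a
side of type~A.

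(iv) Let $C$ be a side of type~C, oriented as a limit of level curves
of~$\zeta$. Away from the fixed points, $\kappa$ restricts to a nowhere
zero form on~$C$. Its sign is opposite to the sign of $e-e(C)$ on any
adjacent side of type~A.
\end{prop}

\begin{proof}
Interchanging the factors of~$G$, or changing the identification of
$M^\circ$ with $S\times Q$, preserves $\zeta$ and replaces $(\theta,e)$
by $(\pm\theta,\pm e)$. None of the assertions is affected by these
signs, so we work in~$V_+$, parametrized as in Example~\ref{flat}. Any
smooth invariant form is then a sum of wedge products of the
forms~\eqref{coframe}, with coefficients smooth in $(s,t)$ on the closed
quadrant. This shows that $\theta$, $de$ and $\kappa$ extend smoothly.

(i) Express the form~\eqref{orbit} in terms of $X_2,X_3,Y_1,Y_2,Y_3$.
It involves $Y_1\wedge X_{23}$ and the four products
$Y_1\wedge X_m\wedge Y_n$ with $m,n\in\{2,3\}$. The coefficients of the
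latter are non-zero constant multiples of $z_2/(st^2)$ and
$z_3/(st^2)$, so $z/(st^2)$ is smooth on the closed quadrant. At a zero
of this function, $\phi$ would restrict to a multiple of
$Y_1\wedge X_{23}$ on the 5-plane $X_1=Y_0=0$. This contradicts~(a).

(ii) By the $SO(3)$ isotropy, an invariant 3-form on $\{x=0\}$ is a
multiple of $Y_{123}$. As $z=0$ there, \eqref{orbit} shows that $\phi$
pulls back to zero. So $\{x=0\}$ is coassociative and $de$ vanishes
along $s=0$.

The submanifold $\{y=0\}$ is the fixed set of the first factor of~$G$.
Its tangent spaces are therefore closed under the cross product, and
$\phi$ restricts to a volume form on it by~(c). The coefficient of
$a_{23}$ in $\phi$ is $\theta+de$, and it is divisible by~$t^2$. Hence
the pull-back of $\phi$ to $t=0$ is $2\,de\wedge b_{23}$, which gives
the assertions about sides of type~A.

(iii) The only product of the forms~\eqref{coframe} containing $v$ is
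$X_{23}\wedge Y_{23}$, so $\mu^{-2/3}=O(s^2t^2)$. Any product containing
$\eta$ has the factor $Y_1=t\eta$, so $\kappa$ is divisible by~$t$.

(iv) By~(b), the pull-back of $*\phi$ to $\{x=0\}$ is a nowhere zero
multiple of
$$
Y_{0123}=t^3dt\wedge\eta\wedge(\omega_0+\omega_3).
$$
Thus $\kappa$ restricts to a nowhere zero multiple of $t^3dt$ on~$C$.

To find the sign, consider the fixed point at which $C$ meets a side of
type~A. Let $\delta_r$ be the dilation of $V_+$ by~$r$. The forms
$r^{-3}\delta_r^*\phi$ extend to $r=0$ as a smooth family of invariant
closed $G_2$-structures on a small ball. The orientation
$d\zeta\wedge\theta$, the sign of $de$ along $t=0$ and the sign of
$\kappa$ along $s=0$ are each given by a non-vanishing quantity which is
continuous in~$r$. We may therefore assume that $r=0$, so that $\phi$
has constant coefficients.

The invariant constant 3-forms on $V_+$ are spanned by $X_{123}$ and
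$\phi_0+X_{123}$. By Lemma~\ref{algebra}, a positive one becomes a
non-zero multiple of $\phi_0$ after rescaling~$t$. A negative factor
only changes the signs of $\theta$ and~$e$, apart from scale. So it
remains to consider $\phi_0$, for which the claim follows
from~\eqref{flatdata}.
\end{proof}

\begin{lemma}\label{levels}
As $\eps\to0$, the curves $\Gamma_\eps=\{\zeta=\eps\}\subset\oS$
approach the singular sides and have bounded length. Away from the fixed
points they are graphs over these sides, converging in~$C^1$.
\end{lemma}

\begin{proof}
Away from the fixed points, $\zeta$ is a defining function for a side of
type~C and $\sqrt\zeta$ is a defining function for a side of type~A. In
a small square $0<s,t<\delta$ at a fixed point, both partial derivatives
of $\log\zeta=\log s+2\log t+\log F$ are positive. There a level curve
is a decreasing graph, of length at most~$2\delta$.
\end{proof}

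\section{The concave functional}
\label{concave}

From now on the boundary value $\rho$ is assumed transverse. Parametrize
the outer side by the primitive $u\in[0,\ell]$ of~$\theta$, and let
$Z(u)$ be the value of $\zeta$ there. The domain
$$
\Omega=\{(\zeta,u):0<u<\ell,\ 0<\zeta\le Z(u)\}
$$
depends only on~$\rho$.

\begin{lemma}\label{coords}
Let $\phi$ be an invariant closed $G_2$-structure with boundary
value~$\rho$. Then $u$ extends to $S$ so that $(\zeta,u):S\to\Omega$ is
a diffeomorphism and $\theta=m\,du$, where
$$
m>0,\qquad m_\zeta=am>0,\qquad m(Z(u),u)=1 .
$$
\end{lemma}

\begin{proof}
Let $N$ be the vector field on $S$ with $\theta(N)=0$ and $d\zeta(N)=1$.
It is transverse to the outer side. The function $\zeta$ vanishes on the
singular sides and has no critical points in~$S$, so it attains its
maximum on the outer side. At that point $N$ is directed outwards, and
by connectedness the same holds along the whole outer side.

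The sets $\{\zeta\ge\eps\}$ are compact subsets of~$S$. Therefore every
trajectory of $N$ reaches the outer side in finite time, and can be
continued backwards until $\zeta$ tends to zero. Extend $u$ to be
constant on the trajectories. Then $(\zeta,u)$ is a diffeomorphism
onto~$\Omega$, with $N=\p_\zeta$. So $\theta=m\,du$ for a nowhere zero
function~$m$, equal to $1$ on the outer side. Finally,
$d\theta=m_\zeta\,d\zeta\wedge du$ gives $m_\zeta=am$.
\end{proof}

We take as unknowns the functions $e$ and $w=m^3/3$ on~$\Omega$. Since
$w_\zeta=am^3$, $p=e_\zeta$ and $q=e_u/m$, Proposition~\ref{nform} gives
\begin{equation}\label{volume}
\Vol(\phi)=c\int_\Omega L\,d\zeta\,du,\qquad
L=(\zeta^2w_\zeta W)^{1/3},\qquad
W=1-e_\zeta^2-\frac{e_u^2}{(3w)^{2/3}},
\end{equation}
where $c=2^{1/3}\int_Q|\eta\wedge v|$.

\begin{remark}
As $W\le1$ and $0<w\le1/3$, H\"older's inequality on each line
$u=\mathrm{const}$ yields
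$$
\Vol(\phi)\le 12^{-1/3}\,c\int_0^\ell Z(u)^{4/3}\,du .
$$
So the volume of invariant closed $G_2$-structures is bounded in terms
of~$\rho$, whether or not a torsion-free one exists.
\end{remark}

Let $(w,e)$ and $(w',e')$ be two pairs of functions on~$\Omega$, with
$w,w_\zeta,W$ and $w',w'_\zeta,W'$ positive. Primes always refer to the
second pair. Write $\delta w=w'-w$ and $\delta e=e'-e$, and put
$$
A=\frac{L}{3w_\zeta},\qquad B=\frac{L}{3W}.
$$

\begin{prop}\label{tangent}
The function
\begin{equation}\label{remainder}
R=L-L'+A\,\delta w_\zeta
-2B\bigl(e_\zeta\,\delta e_\zeta+m^{-2}e_u\,\delta e_u
-m^{-5}e_u^2\,\delta w\bigr)
\end{equation}
is non-negative. Wherever $R=0$ we have
$\delta w_\zeta=\delta e_\zeta=0$.
\end{prop}

\begin{proof}
The function $(x,y)\mapsto(xy)^{1/3}$ is strictly concave for $x,y>0$.
Hence
$$
L'\le L+A\,\delta w_\zeta+B(W'-W),
$$
and equality implies $\delta w_\zeta=0$. The function $x^2/y$ is convex
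for $y>0$ and non-increasing in~$y$, while $(3w)^{2/3}$ is concave. It
follows that $e_u^2(3w)^{-2/3}$ is a convex function of the pair
$(e_u,w)$. Since $dm/dw=m^{-2}$, this gives
$$
W'-W\le-(\delta e_\zeta)^2-2\bigl(e_\zeta\,\delta e_\zeta
+m^{-2}e_u\,\delta e_u-m^{-5}e_u^2\,\delta w\bigr).
$$
As $B>0$, the two inequalities prove the proposition.
\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{proof}

Apply Proposition~\ref{nform} and Lemma~\ref{coords} to $\phi$ and
to~$\phi'$, starting from the same identification of $M^\circ$ with
$S\times Q$. The function $z$ on the outer side is determined by~$\rho$,
so the two gauge transformations can be chosen equal there. We also
choose the additive constants so that $e'=e$ on the outer side. Each
structure, in its own coordinates, gives a pair of functions on the same
domain~$\Omega$, and
\begin{equation}\label{top}
\delta w=\delta e=0\qquad\text{on }\zeta=Z(u).
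\end{equation}

We first compare the values of $e$ and $e'$ on the singular sides. For a
side $C$ of type~C, let $\sigma_C=\pm1$ be the sign along $C$ of the
form $\kappa$ belonging to~$\phi$.

\begin{lemma}\label{range}
For every side $C$ of type~C, the inequality
$\sigma_C\,(e'-e(C))\le0$ holds on all the singular sides of~$\oS$.
\end{lemma}

\begin{proof}
We claim that $e'=e$ at every vertex of~$\oS$. This holds at the ends of
the outer side. By Proposition~\ref{edges}(ii), both functions are
constant along a side of type~C. They change by the same amount along a
side of type~A, since the 3-manifold above it is closed or has boundary
in~$\p M$, and so $\phi'-\phi=d\beta$ has zero integral over it. This
proves the claim.

Each vertex lies on $C$, on a side of type~A, or on another side of
type~C which meets a side of type~A. By \eqref{adjacent} and
Proposition~\ref{edges}(iv), it follows that $\sigma_C(e-e(C))\le0$ at
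every vertex. Finally, $e'$ is monotone on each singular side.
\end{proof}

We now use the hypothesis that $\phi$ is torsion-free. By~\eqref{phi}, a
variation of $(w,e)$ with compact support in the interior of~$\Omega$
changes $\phi$ by the differential of a compactly supported form. Hence
$(w,e)$ satisfies the Euler--Lagrange equations of~\eqref{volume},
\begin{equation}\label{EL}
A_\zeta=2Bm^{-5}e_u^2,\qquad
(Be_\zeta)_\zeta+(Bm^{-2}e_u)_u=0 .
\end{equation}
In the coordinates $(\zeta,u)$ the form~\eqref{kappa} is
$$
\kappa=3B\,(e_\zeta\,du-m^{-2}e_u\,d\zeta),
$$
so the second equation says that $d\kappa=0$. Substituting \eqref{EL}
in~\eqref{remainder}, we obtain
$$
(L'-L+R)\,d\zeta\wedge du
=d\bigl(A\,\delta w\,du-\tfrac23\,\delta e\,\kappa\bigr).
$$

Let $\eps>0$ be a regular value of~$Z$ and integrate over
$\Omega_\eps=\Omega\cap\{\zeta\ge\eps\}$. By~\eqref{top}, only the part
$\zeta=\eps$ of the boundary contributes. We identify this part with the
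level curve $\Gamma_\eps$ of~$\phi$, oriented by increasing~$u$. Since
$A>0$ and $w'>0$, Stokes' theorem gives
\begin{equation}\label{stokes}
\begin{split}
\int_{\Omega_\eps}(L'-L+R)\,d\zeta\,du
&=-\int_{\Gamma_\eps}A\,\delta w\,du
+\frac23\int_{\Gamma_\eps}\delta e\,\kappa\\
&\le\int_{\Gamma_\eps}Aw\,du
+\frac23\int_{\Gamma_\eps}\delta e\,\kappa .
\end{split}
\end{equation}

By~\eqref{mu}, the function $Aw=L/(9a)$ is a constant multiple of
$\mu^{-2/3}m$. Here $m\le1$, the range of $u$ is bounded, and
$\mu^{-2/3}$ tends to zero uniformly by Proposition~\ref{edges}(iii).
So the first integral in the last line of~\eqref{stokes} tends to zero
with~$\eps$.

We claim that
\begin{equation}\label{limsup}
\limsup_{\eps\to0}\int_{\Gamma_\eps}\delta e\,\kappa\le0 .
\end{equation}
The function $\delta e$ is bounded, the curves $\Gamma_\eps$ have
bounded length, and $\kappa$ is smooth on $\oS$ and vanishes on the
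sides of type~A. Therefore the contribution from a sufficiently small
neighbourhood of these sides, which contain the fixed points, is as
small as we please, uniformly in~$\eps$.

By Lemma~\ref{levels}, the rest of $\Gamma_\eps$ consists of arcs
converging in $C^1$ to compact subarcs of sides of type~C. Along an arc
converging to~$C$, the form $\kappa$ has the sign $\sigma_C$ for
small~$\eps$, and $e$ tends uniformly to~$e(C)$. The number
$e'(\eps,u)$ is the value of $e'$ at a point of $\oS$ where
$\zeta'=\eps$. This point need not be near~$C$, but it is uniformly
close to the union of the singular sides. Lemma~\ref{range} thus gives
$\sigma_C\,\delta e\le o(1)$ along the arc, and \eqref{limsup} follows.

Let $\eps\to0$ in~\eqref{stokes}. The functions $L$ and $L'$ are
integrable and $R\ge0$, so
\begin{equation}\label{deficit}
\Vol(\phi)-\Vol(\phi')\ge c\int_\Omega R\,d\zeta\,du\ge0 .
\end{equation}
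This is the inequality of the theorem.

Suppose that the volumes are equal. Then $R$ vanishes identically, and
Proposition~\ref{tangent} and~\eqref{top} give $w'=w$ and $e'=e$. The
two structures thus have the same expression~\eqref{phi} on
$\Omega\times Q$. Composing the two identifications of $M^\circ$ with
$\Omega\times Q$, we obtain an equivariant diffeomorphism $\Phi$
of~$M^\circ$ with $\Phi^*\phi=\phi'$. It is the identity on
$\p M\cap M^\circ$ by our choice of gauge.

The complement of $M^\circ$ is a finite union of submanifolds of
codimension at least~3, transverse to the boundary. So $M$ is the metric
completion of $M^\circ$ for either Riemannian metric, and $\Phi$ extends
to a distance-preserving bijection which fixes~$\p M$. It is smooth in
the interior by the Myers--Steenrod theorem~\cite{MS}. Near the boundary
it intertwines the two normal exponential maps, and so is smooth there
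too. This completes the proof of Theorem~\ref{main}.

\section{Flat space and the Bryant--Salamon manifolds}
\label{examples}

We now check transversality in the basic examples.

\begin{example}[The round sphere]\label{ex1}
On a sphere centred at the origin of $V_+$ we have $s\,ds+t\,dt=0$.
By~\eqref{flatdata}, $\theta$ restricts to $4s^2ds$, so the boundary
value of $\phi_0$ is transverse.
\end{example}

\begin{example}[The bundle $\Lambda^2_-S^4$]\label{ex2}
The torsion-free structure of~\cite{BS} is invariant under $SO(5)$,
which is transitive on the sphere bundle $\CX P^3$ of any radius. The
invariant 2-forms on $\CX P^3$ are spanned by the K\"ahler form and the
restriction of the tautological 2-form $\varpi$ of $\Lambda^2_-S^4$.
Since $b_3(\CX P^3)=0$, the boundary value $\rho$ is a constant multiple
of~$d\varpi$, and the constant is not zero by~(a). In the chart $V_+$ we
have $d\varpi=\phi_0+X_{123}$ up to a constant factor. The coefficient
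of $\omega_1$ in this form is $-2st\,dt$. As $t$ is a coordinate on the
interior of the outer side, $\rho$ is transverse.
\end{example}

\begin{example}[The manifold $S^3\times\RE^4$]\label{ex3}
The torsion-free structure of~\cite{BS} is invariant under the action
$(x,y)\mapsto(h_3x\bar h_2,h_1y\bar h_2)$ of $Sp(1)^3$. Consider a
hypersurface $|y|=\mathrm{const}$, rescaled so that $|y|=1$. It has
$b_3=2$ and a 1-dimensional space of invariant 2-forms. The closed
invariant 3-forms are therefore spanned by the three independent forms
$\nu_1,\nu_2,\nu_3$ obtained by pulling back the volume form of $S^3$ by
the maps $x$, $y$ and~$y\bar x$. Write $\rho=\sum c_i\nu_i$. Each
$\nu_i$ is decomposable, so $c_1\ne0$ by~(a).

Use the slice $x=e^{i\vartheta}$, $y=1$, with $0<\vartheta<\pi$. Up to
sign, $\nu_1=4\sin^2\!\vartheta\,d\vartheta\wedge b_{23}$ and
$\nu_2=\eta\wedge(\omega_0+\omega_3)$, while $\nu_3$ is a gauge
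transform of~$\nu_2$. Hence $\rho\wedge\omega_1=c_1\nu_1\wedge\omega_1$,
which has no zeros.
\end{example}

There is one other connected subgroup of $G_2$ with cohomogeneity two
on~$\RE^7$, and a simpler version of the argument applies to it.

\begin{prop}\label{su3}
Theorem~\ref{main} also holds for the unit ball in $\RE\oplus\CX^3$,
with $SU(3)$ in place of~$G$.
\end{prop}

\begin{proof}
The principal orbit is $Q=S^5$. Its invariant 1-forms and 2-forms are
spanned by $\eta$ and a standard triple $\omega_1,\omega_2,\omega_3$,
which can be scaled to satisfy~\eqref{structure}. There is no
form~$\omega_0$. The scalar circle action provides the gauge
transformations, and $H^3(Q)=0$, so Proposition~\ref{nform} holds with
$e=0$. The orbit space is a half-disc, whose only singular side consists
of fixed points. In polar coordinates $\theta$ extends smoothly to this
side, and $\zeta$ and $\mu^{-2/3}$ tend to zero there because the orbits
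shrink to points. Sections \ref{concave} and~\ref{proof} now apply with
$e=e'=0$ and $\kappa=0$. Lemma~\ref{range} and \eqref{limsup} are not
needed.
\end{proof}

For the flat structure on $\RE\oplus\CX^3$, the form $\theta$ is a
non-zero constant multiple of $r^2dx$, where $x$ is the coordinate
on~$\RE$ and $r$ is the radius in~$\CX^3$. So round spheres are again
transverse. Applying the above results on balls and disc bundles of
large radius, we arrive at the following.

\begin{thrm}\label{complete}
Let $(X,\phi)$ be flat $\RE^7$ with the action of $G$ or of $SU(3)$, or
one of the Bryant--Salamon manifolds $\Lambda^2_-S^4$ and
$S^3\times\RE^4$ with the action of~$G$ described above. Let $\beta$ be
a compactly supported invariant 2-form such that $\phi'=\phi+d\beta$ is
positive. Then
$$
\int_X(\vol_{\phi'}-\vol_\phi)\le0,
$$
with equality only if $\phi'$ is the pull-back of $\phi$ by a
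diffeomorphism.
\end{thrm}

\begin{proof}
Choose a ball or disc bundle $M\subset X$ containing the support of
$\beta$ in its interior. Its boundary value is transverse, so
Theorem~\ref{main} or Proposition~\ref{su3} applies. In the case of
equality, the diffeomorphism $\Phi$ is the identity near~$\p M$, because
the two normal exponential maps agree there. It therefore extends by the
identity to~$X$.
\end{proof}

\end{document}
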